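\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\ra{\rightarrow}
\def\Sym{\mathrm{Sym}}

\title[Cylinder-free subvarieties of large rank]{Cylinder-free subvarieties of large rank and towers of cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apisa and Wright showed that a cylinder-free invariant subvariety is a component of a stratum or a locus of covers of the sphere, and left open which covers occur. We determine them when the genus $g$ is large and the rank is at least $g\exp(-(\log g)^{1/5})$. They are the towers of cyclic covers that satisfy an explicit congruence condition.
\end{abstract}

\maketitle

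\section{Introduction}

An affine invariant subvariety (AIS) of quadratic differentials is \textit{cylinder-free} if any one cylinder on any of its surfaces can be sheared and stretched without leaving it. Components of strata are cylinder-free. Apisa and Wright \cite{AW} proved that every other example is a full locus of covers of a genus zero stratum, but did not determine the covers. Our main result does so in large rank.

Let $Z\subset\PP^1$ be the set of singularities of a genus zero quadratic differential, with orders $\kappa_z\geq -1$. Points of order $0$ are allowed. Call $I\subset Z$ \textit{balanced} if $\sum_{z\in I}\kappa_z=-2$. A \textit{cyclic tower} is a sequence of connected covers
\[
X=X_k\ra X_{k-1}\ra\cdots\ra X_0=\PP^1,
\]
branched only over $Z$, in which $X_j\ra X_{j-1}$ is regular with deck group $\ZZ/p_j$ for a prime $p_j$. The \textit{weight} $w_j(z)\in\ZZ/p_j$ is the sum of the local monodromies of $X_j\ra X_{j-1}$ at the points above $z$. The tower is \textit{admissible} if
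\[
\sum_{z\in I}w_j(z)\neq 0\qquad\text{for every $j$ and every balanced $I$.}
\]
Its \textit{full locus} consists of the pullbacks to $X$ of the differential on $\PP^1$, as the latter varies in its stratum.

\begin{thm}[Main result]\label{main}
Let $g$ be sufficiently large. An AIS of genus $g$ quadratic differentials, without marked points and of rank at least $g\exp(-(\log g)^{1/5})$, is cylinder-free if and only if it is a component of a stratum or the full locus of an admissible cyclic tower.

Over every genus zero stratum, and in every odd composite degree, there is an admissible cyclic tower that is not a cyclic cover. Its full locus is cylinder-free.
\end{thm}

The earliest proper examples are quotients of the Ornithorynque and of the Matheus--Yoccoz surfaces, see \cite{FMZ, MY}. Apisa and Wright found examples in every rank \cite[\S 2]{AW}. All of these are cyclic covers, and they conjectured that every 1-cylinder pillowcase-tiled surface (PTS) is cyclic. Abdalla and Brown \cite{AB} disproved this with covers of $\cQ(-1^4)$ whose monodromy group is alternating. Theorem \ref{main} shows that cyclicity fails in every rank. It also shows that in large rank it becomes true once ``cyclic cover'' is replaced by ``cyclic tower''.

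We deduce the classification from a topological statement. A simple closed curve in $\PP^1-Z$ is \textit{balanced} if it cuts off a balanced set. A connected cover branched only over $Z$ is \textit{1-cylinder} if every balanced curve has connected preimage. Over $\cQ(-1^4)$ this is the condition in \cite[Theorem 2]{AB}. Let $D(n)$ be the largest diameter of a connected Cayley graph of a transitive subgroup of $\Sym(n)$. Helfgott and Seress \cite{HS} proved that
\begin{equation}\label{diam}
\log D(n)=O\big((\log n)^4\log\log n\big).
\end{equation}

\begin{thm}\label{stable}
A degree $n$ cover of a genus zero quadratic differential with at least $10\,n^9D(n)^2$ poles is 1-cylinder if and only if it is an admissible cyclic tower.
\end{thm}

In this range the monodromy group of a 1-cylinder cover therefore has odd order, and is cyclic if $n$ is prime. Some lower bound on the number of poles is necessary, by \cite{AB}. We do not obtain a classification in small rank, and in particular we do not classify 1-cylinder PTS. What we prove in all ranks is finiteness. Two covers are counted as the same if one can be deformed to the other.

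\begin{thm}\label{finite}
In each genus there are only finitely many 1-cylinder covers of degree $n>1$ that are branched over every point of order $0$. In particular, only finitely many PTS of each genus satisfy the condition of \cite[Theorem 2]{AB}.
\end{thm}

Cylinder-free AIS matter in complex geometry because the differentials whose Teichm\"uller disks are holomorphic retracts of Teichm\"uller space form such a locus, by work of Gekhtman and Markovic \cite{GM}, see \cite[\S 1.4]{AW}. For Abelian differentials the only cylinder-free AIS are components of strata, by Mirzakhani and Wright \cite{MW}. Apisa, Aygun, Novikov and Zimmer \cite{AANZ} recently treated quadratic differentials in genus zero and one, and asked for a general classification. Holonomy double covers of cylinder-free AIS are geminal in the sense of \cite{AW}, so the towers above also give geminal AIS in every rank.

The proof of Theorem \ref{stable} borrows two ideas. One is due to Conway and Parker (see the appendix of \cite{FV}): a group of branch points with trivial total monodromy can be conjugated at will. The other is the use of random subproducts \cite{BCFLS}, combined with the standard estimate of a spectral gap by a diameter \cite{DS}. This produces such a group of branch points from far fewer than $n!$ poles. Through \eqref{diam} and Lemma \ref{affine}, the results depend on the classification of finite simple groups.

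\section{Background}

Throughout, $s$ denotes the number of poles of the differential on $\PP^1$, so the orders of its zeros sum to $s-4$. Groups act on the right, and $a^b=b^{-1}ab$.

A standard system of loops around the points of $Z$ encodes a degree $n$ cover as a tuple of permutations with product $1$. They generate the transitive monodromy group $G\leq\Sym(n)$. Each entry is labeled by the order of its singularity, and we call it a \textit{pole} if this order is $-1$. Changing the loops changes the tuple by \textit{braid moves}
\[
(a,b)\mapsto(b,a^b),\qquad (a,b)\mapsto(b^{a^{-1}},a),
\]
under which each entry keeps its label. A \textit{string} is a sequence of consecutive entries. We write $A^w$ for the string $A$ with every entry conjugated by $w$.

\begin{lem}\label{moves}
The following can be achieved by braid moves.
\begin{enumerate}[(i)]
\item Any subsequence can be made into a string without changing its entries.
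\item Suppose a string $A$ is followed by $(b_1,\dots,b_k)$, and $w=b_1^{\epsilon_1}\cdots b_k^{\epsilon_k}$ is a \emph{subproduct}, meaning that $\epsilon_i\in\{0,1\}$. Then $A$ can be moved past these $k$ entries, possibly changing them, so that it becomes $A^w$.
\item A string $A$ with product $1$ can be moved to any position and replaced by $A^w$, for any $w$ in the group generated by the other entries. The other entries do not change.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi$ be the product of $A$. Braid moves turn $(A,b)$ into either of $(b,A^b)$ and $(b^{\pi^{-1}},A)$. The second option gives (i), and choosing between the two options at each $b_i$ gives (ii). When $\pi=1$ they show that $(A,b)$, $(b,A)$ and $(b,A^b)$ are all equivalent, which gives (iii).
\end{proof}

Every simple closed curve is a product of consecutive loops in some standard system, and every such product is a simple closed curve. By Lemma \ref{moves}(i), a cover is 1-cylinder if and only if
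\begin{equation}\label{criterion}
\parbox{0.8\textwidth}{in each tuple describing it, the product of every subsequence whose labels sum to $-2$ is an $n$-cycle.}
\end{equation}
In particular the product of any two poles is then an $n$-cycle. The parity argument in the next lemma is from \cite{AB}.

\begin{lem}\label{degree}
A 1-cylinder cover of degree $n$ and genus $g$ has $n$ odd and $(n-1)(s-4)\leq 4g$.
\end{lem}

\begin{proof}
Two of any three poles have the same sign, so an $n$-cycle is even and $n$ is odd. The least number of transpositions needed to write a permutation is subadditive, and equals $n-1$ for an $n$-cycle. So any two poles contribute at least $n-1$ to the Riemann--Hurwitz formula. Hence $2g-2+2n\geq s(n-1)/2$.
\end{proof}

For cyclic covers, the next computation appears in \cite[\S 2.1]{AW}.

\begin{lem}\label{tower}
A cyclic tower is 1-cylinder if and only if it is admissible. An admissible tower with $k$ steps is totally ramified over all but at most $k$ poles.
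\end{lem}

\begin{proof}
Let $\gamma$ bound a disk meeting $Z$ in $I$. Remove from $X_{j-1}$ the points above $Z$. The preimage of $\gamma$ is then homologous to the sum of the loops around the points above $I$. If this preimage is connected, its monodromy in $\ZZ/p_j$ is therefore $\sum_{z\in I}w_j(z)$. By induction, $\gamma$ has connected preimage in $X$ exactly when all $k$ of these sums are nonzero. This proves the first claim.

Any two poles form a balanced set, so for each $j$ at most one pole has $w_j=0$. The second claim follows by taking $I$ to be a single pole.
\end{proof}

We use the theorem of Apisa and Wright in the following form: a cylinder-free AIS that is not a component of a stratum is a full locus of covers of a genus zero stratum (\cite[Theorem 1.1 and \S 1.4]{AW}, see also \cite[\S 2]{AANZ}). Our surfaces have no marked points, so points of order $0$ in the base that are not branch points may be discarded.

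\begin{lem}\label{reduction}
The full locus of a 1-cylinder cover is cylinder-free. Conversely, a cylinder-free AIS of rank at least $2$ is a component of a stratum or the full locus of a 1-cylinder cover.
\end{lem}

\begin{proof}
Call a pole \textit{hidden} if its monodromy is an involution without fixed points. These are the only points of $Z$ with no singularity above them. A 1-cylinder cover has odd degree, and so has no hidden poles. Core curves of cylinders on the sphere are balanced by Gauss--Bonnet. Each cylinder on the cover is therefore the whole preimage of a cylinder on the sphere, and can be deformed freely.

Conversely, let $\cM$ be a cylinder-free full locus of degree $n>1$ covers, of rank at least $2$. The base has a zero of positive order, so $s\geq5$. Let $\gamma$ be a balanced curve and let $c$ be the number of components of its preimage.

Forget for a moment the $j$ points of order $0$. Bringing together the singularities on one side of $\gamma$ creates a cylinder $C$ that separates them from the others. Perturb so that the surface is generic. Now put the $j$ points back inside $C$, at distinct heights. They cut $C$ into $j+1$ cylinders, and we can arrange that one of these partitions $Z$ as $\gamma$ does. Every pure mapping class is realized by a loop in a genus zero stratum, so we may assume that its core curve is $\gamma$.

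On all nearby surfaces in $\cM$, the heights of the cylinders above $C$ are fixed linear combinations of these $j+1$ heights. They can be varied independently. So there are at most $j+1$ cylinders above $C$, and they have at most $2j+2$ boundary circles.

One end of $C$ contains a zero of positive order. Let $e_+$ be the number of boundary circles above this end, which equals the number of annuli above the adjacent piece of $C$. Let $e_-$ be the number above the other end, and $e_i$ the number above the closed geodesic through the $i$th point. At least one of these $e_i$ circles lies on each side of the geodesic. So the number of annuli changes by at most $e_i-2$ when we cross it. Thus
\begin{equation}\label{count}
c\leq e_++\sum_{i=1}^j(e_i-2)\leq 2-e_-.
\end{equation}
Moreover, $e_-=0$ only if the other end of $C$ is a saddle connection joining two hidden poles. If at most one pole is hidden, we conclude that $c=1$ for every $\gamma$, as required.

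Suppose then that a tuple begins with two hidden poles $a,b$. Each orbit of $\langle a,b\rangle$ consists of two cycles of $ab$ that are exchanged by $a$ and by $b$. By \eqref{count} there is only one orbit, so $ab$ has two cycles of length $n/2$. The same applies to any two hidden poles. It follows that any two poles in any tuple generate a transitive group, and that their product has no fixed point if $n>2$.

Assume $n>2$. Braiding $a$ with $b$ replaces the second entry by $b(ab)^k$ for any $k$. These permutations take a given point in one cycle of $ab$ to every point in the other. If a third pole $u$ moved some point from one cycle to the other, then some $b(ab)^ku$ would have a fixed point. So all the remaining poles preserve both cycles, which contradicts transitivity.

Hence $n=2$. Let $Z'$ be $Z$ with the hidden poles removed. It contains at most one pole, since any two poles generate a transitive group. Therefore every nonempty proper subset $S\subset Z'$ can be completed to a balanced set by adding $2+\sum_{z\in S}\kappa_z$ hidden poles. A curve $\gamma$ cutting off this set has $c=1$. This is clear from \eqref{count} if $e_->0$. If $e_-=0$, then a point of order $0$ lies between $\gamma$ and that end of $C$. In degree two every $e_i$ is $3$, so \eqref{count} gives $j=1$ and $c=e_+=1$.

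Let $\beta_z$ be $1$ at branch points and $0$ elsewhere. We have shown that $\sum_{z\in S}(\kappa_z+\beta_z)$ is odd for every such $S$, while the sum over $Z'$ is even. There are two possibilities. Either $Z'$ is one point, branched exactly when its order is odd, or $Z'$ is two points, each branched exactly when its order is even. These double covers are the ones that define the hyperelliptic components of strata \cite{KZ, Lanneau}.
\end{proof}

\section{Proofs of main theorems}

In Lemmas \ref{subproducts}--\ref{regular} we fix a 1-cylinder cover $X\ra\PP^1$ of degree $n\geq3$, with monodromy group $G$ and with $s\geq 10\,n^9D^2$ poles, where $D=D(n)$. Put $N=8n^4D^2$.

\begin{lem}\label{subproducts}
Let $H\leq\Sym(n)$ be transitive. Concatenate $N$ strings, each of which has length at most $n^2$ and generates $H$. Then every element of $H$ is a subproduct of the result.
\end{lem}

\begin{proof}
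Give the group algebra $\RR[H]$ its Euclidean norm, and let $v\in\RR[H]$ have coefficient sum zero. For one of the strings $(b_1,\dots,b_k)$, set $v_0=v$ and $v_i=v_{i-1}(1+b_i)/2$. By the parallelogram law,
\[
\delta:=\|v\|^2-\|v_k\|^2=\sum_{i=1}^k\|v_i-v_{i-1}\|^2.
\]
Hence $\|v-vb_i\|\leq 2\|v-v_{i-1}\|+2\|v_{i-1}-v_i\|\leq 2n\sqrt\delta$ by Cauchy--Schwarz. So $\|v-vh\|\leq 2nD\sqrt\delta$ for all $h\in H$. The average of $vh$ over $H$ is zero, so $\|v\|\leq 2nD\sqrt\delta$. That is,
\[
\|v_k\|^2\leq\Big(1-\frac1{4n^2D^2}\Big)\|v\|^2.
\]
Apply this $N$ times, starting from $v=1-|H|^{-1}\sum_h h$. We find that the ordered product of all the factors $(1+b)/2$ is within $e^{-n^2}<1/|H|$ of $|H|^{-1}\sum_h h$. So all its coefficients are positive. Its support is the set of subproducts.
\end{proof}

\begin{lem}\label{conjugation}
Some tuple describing $X$ begins with a string $A$ of $2n$ poles that has the following property. Let $U$ be the set of products of those subsequences of the remaining entries whose labels sum to $-1$. Then $U$ generates $G$, and
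\begin{equation}\label{free}
a^wu\ \text{is an $n$-cycle for all } a\in A,\ u\in U,\ w\in G.
\end{equation}
\end{lem}

\begin{proof}
Move the poles to the front of the tuple. We divide them into strings $B_1,B_2,\dots$ as follows. Let $H_i$ be the group generated by the poles that come after $B_{i-1}$. Starting from the empty string, repeatedly pick one of these poles that is not in the group generated so far, and move it unchanged to the end of the string. Braid moves among these poles do not change $H_i$. So after at most $\log_2 n!<n^2$ steps we have a string $B_i$ that generates $H_i$. This can be continued as long as two poles remain.

Let $J=2n^2+nN+1\leq 9n^5D^2$. We obtain at least $(s-1)/n^2\geq n^2J$ strings. The chain $H_1\geq H_2\geq\cdots$ has at most $n^2$ distinct terms. So some $J$ consecutive strings generate the same group $H$. We now braid only within these strings.

Group their first $2n^2$ entries into $n^2$ consecutive pairs. Each pair has an $n$-cycle as its product, so $H$ is transitive. An $n$-cycle generates its own centralizer, so its conjugacy class in $H$ has $|H|/n$ elements. There are thus at most $n$ such classes. Choose $n$ pairs whose products are conjugate in $H$ to a single $n$-cycle $\sigma$.

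Treat the chosen pairs from right to left, assigning to them successive groups of $N$ strings from among the last $nN+1$. Move a pair unchanged up to its $N$ strings. By Lemmas \ref{moves}(ii) and \ref{subproducts}, move it past them so that its product becomes $\sigma$. Then move it unchanged past the strings that have not yet been used. This conjugates each of those strings by an element of $H$, so they still generate $H$.

The $n$ pairs end up forming a string $A$ with product $\sigma^n=1$. The entries of $A$ lie in $H$, and one string generating $H$ was never used. So the entries outside $A$ generate $G$. By Lemma \ref{moves}(iii) we may move $A$ to the front and conjugate it by any $w\in G$. Now \eqref{free} follows from \eqref{criterion}.

The group $\langle U\rangle$ contains the $s-2n$ poles outside $A$. It therefore also contains every entry whose label $\kappa\geq0$ satisfies $\kappa+1\leq s-2n$. The nonnegative labels sum to $s-4$ and $s\geq4n$, so at most one entry is missed. The entries outside $A$ have product $1$, so this entry also lies in $\langle U\rangle$.
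\end{proof}

We will use \eqref{free} to build the tower one step at a time. Suppose that
\[
X\ra X'\ra Y\ra\PP^1,
\]
where $Y$ is a cyclic tower of degree $r\geq1$, and $X'\ra Y$ has degree $m>1$ and no intermediate covers. Both $X'$ and $Y$ are 1-cylinder, and $r$ and $m$ are odd.

In the next two lemmas we replace $G$, $A$ and $U$ by their images in the monodromy group of $X'$. The elements in \eqref{free} become $rm$-cycles. The $rm$ sheets of $X'$ are divided into $r$ \textit{blocks} of size $m$, one for each sheet of $Y$. Let $K$ be the kernel of the action of $G$ on the set of blocks. Let $L$ be the primitive group induced on a block by its stabilizer, which is the monodromy group of $X'\ra Y$. By Lemma \ref{tower}, all but at most $\log_3n$ poles permute the blocks transitively.

\begin{lem}\label{affine}
The degree $m$ is a prime $p$, and $L\leq\mathrm{AGL}(1,p)$.
\end{lem}

\begin{proof}
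The $r$th power of an $rm$-cycle lies in $K$ and acts as an $m$-cycle on each block. Suppose the lemma fails. By the classification of primitive groups containing a full cycle \cite{Jones}, $L$ is then almost simple. Its socle $T$ is $2$-transitive and is one of $A_m$, $\mathrm{PSL}(d,q)$, $M_{11}$, $M_{23}$. In each case $L/T$ is solvable, and $T$ has at most two inequivalent $2$-transitive actions of degree $m$ \cite{Cameron}.

Let $K_0$ be the last term of the derived series of $K$. On a block, $K$ induces a nontrivial normal subgroup of $L$, so $K_0$ induces $T$. A subdirect product of nonabelian simple groups is a product of diagonal subgroups \cite{Scott}. So $K_0=T_1\times\cdots\times T_c$, where $T_i\cong T$ and exactly one factor acts nontrivially on each block.

The normalizer of $T_i$ in $G$ is transitive on the $r/c$ blocks on which $T_i$ acts. So each equivalence class of actions that occurs among these blocks occurs equally often. There are at most two classes and $r/c$ is odd, so only one occurs.

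Let $\Delta$ be the set of subgroups of $K_0$ that are stabilizers of sheets, with $G$ acting by conjugation. By the previous paragraph $\Delta=\Delta_1\sqcup\dots\sqcup\Delta_c$, where $|\Delta_i|=m$, and $T_i$ acts $2$-transitively on $\Delta_i$ and trivially on the other parts. As $\Delta$ is a quotient of the set of sheets, every $rm$-cycle in $G$ is transitive on it. In particular at most one pole acts trivially on $\Delta$.

Since $1+\log_3n<2n\leq s-2n$, there are poles $a\in A$ and $u\in U$ that are transitive on the blocks and nontrivial on $\Delta$. Choose $\omega,\omega'\subset\Delta$, each containing one point from every $\Delta_i$, with
\[
\omega\cap\omega a=\omega'\cap\omega'u=\emptyset.
\]
If $c=1$, take points moved by $a$ and by $u$. If $c>1$, then $a$ and $u$ preserve no $\Delta_i$. We can then choose the points one at a time, since at most two of the $m\geq5$ candidates are excluded at each step.

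By $2$-transitivity in each factor, some $w\in K_0$ takes $\omega$ to $\omega'u$ and $\omega a$ to $\omega'$. Then $a^wu$ preserves the proper subset $\omega'u$ of $\Delta$. This contradicts \eqref{free}.
\end{proof}

\begin{lem}\label{regular}
The cover $X'\ra Y$ is regular.
\end{lem}

\begin{proof}
By Lemma \ref{affine} each block is an affine line over $\FF_p$. The product $\Omega$ of the blocks is an affine space on which $G$ acts faithfully by affine maps. Its points are the sets of sheets that meet each block once, so an $rm$-cycle has no fixed point in $\Omega$. The space $V$ of translations of $\Omega$ is a direct sum of lines, one for each block. The stabilizer of a block acts on its line by a character $\chi$, and $L=\ZZ/p$ exactly when $\chi$ is trivial. Suppose that it is not.

Let $M\subset V$ be the submodule of translations that belong to $G$, and let $\Gamma=G/M$. The group $K/M$ embeds in $(\FF_p^\times)^r$, and $G/K$ is the monodromy group of the tower $Y$. So $\Gamma$ is solvable. By Hall's theorem it has \textit{$p$-complements}, that is, subgroups of order prime to $p$ and index a power of $p$, and they are all conjugate.

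\smallskip\noindent\textit{Step 1: the permutation modules of the tower.}
Let $P_j$ be the permutation module over $\FF_p$ on the sheets of the $j$th stage $Y_j$ of $Y$, and let $P$ be the last of these. Let $\gamma\in G$ be an $rm$-cycle. If $p_j=p$, then $P_j$ has a filtration with $p$ quotients, each isomorphic to $P_{j-1}$. If $p_j\neq p$, then $P_j=P_{j-1}\oplus P'$, where $P'$ consists of the vectors with sum zero on every fiber of $Y_j\ra Y_{j-1}$. A power of $\gamma$ acts as a $p_j$-cycle on every such fiber, so $1$ is not an eigenvalue of $\gamma$ on $P'$.

Write $r=p^er'$ with $p\nmid r'$. By induction, the trivial module occurs $p^e$ times as a composition factor of $P$, and $\gamma-1$ is invertible on each nontrivial composition factor of each $P_j$. The kernel of the map from the monodromy group of $Y_j$ to that of $Y_{j-1}$ is a $p_j$-group, and is a submodule of $P_{j-1}$ when $p_j=p$. It follows that $\gamma-1$ is invertible on every noncentral chief factor of $\Gamma$ of $p$-power order.

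\smallskip\noindent\textit{Step 2: a $p$-complement $Q\leq\Gamma$ fixes no nonzero vector in any subquotient of $V$.}
Taking $Q$-invariants is exact. So by Step 1 the number of orbits of $Q$ on the blocks, which is $\dim P^Q$, is at least $p^e$. Each orbit has size divisible by $r'$, because $Q$ has $p$-power index in a transitive group. Hence each orbit has size exactly $r'$. The stabilizer of a block in $Q$ then has $p$-power index in its stabilizer in $\Gamma$. As $\chi$ has order prime to $p$, it is nontrivial on the smaller stabilizer. So every coordinate of a $Q$-invariant vector in $V$ is zero. The claim follows by exactness.

\smallskip\noindent\textit{Step 3: every $rm$-cycle $\gamma\in G$ fixes a point of $\Omega/M$.}
We first show that $\gamma$ normalizes a $p$-complement in every quotient $\overline\Gamma$ of $\Gamma$, by induction on $|\overline\Gamma|$. Let $E$ be a minimal normal subgroup of $\overline\Gamma$, and let $R/E$ be a $p$-complement of $\overline\Gamma/E$ normalized by $\gamma$. If $p\nmid|E|$ or $E$ is central, then $R$ has a unique $p$-complement and we are done. Otherwise $E$ is a noncentral chief factor of $p$-power order. The $p$-complements of $R$ are conjugate under $E$, so some element of $\gamma E$ normalizes one of them. Since $\gamma-1$ is invertible on $E$, that element is conjugate to $\gamma$. This completes the induction.

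Now let $Q\leq\Gamma$ be a $p$-complement normalized by $\gamma$. It fixes a point of the affine space $\Omega/M$, by averaging. This point is unique by Step 2, so $\gamma$ fixes it too.

\smallskip\noindent\textit{Step 4: the contradiction.}
Fix $a\in A$ that is transitive on the blocks. Then $V$ is a cyclic $\FF_p[a]$-module, and hence so is its submodule $M$. So the $a$-invariant linear functionals on $M$ form a space of dimension at most one.

Let $u\in U$ and $\gamma=au$. By Step 3 there are $\omega\in\Omega$ and $v\in M$ with $\omega\gamma=\omega+v$. If $w\in G$ is the translation by $x\in M$, then
\[
(\omega+y)\,a^wu=\omega+v+y\gamma+xu-x\gamma\qquad(y\in V).
\]
By \eqref{free} this map has no fixed point. Thus $v+xu-x\gamma\notin V(\gamma-1)$ for every $x\in M$. Since $V$ is a cyclic $\FF_p[\gamma]$-module, the proper subspace $V(\gamma-1)$ is the kernel of a $\gamma$-invariant functional $\lambda$. We have shown that
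\[
\lambda(v)+\lambda(xu)-\lambda(x)\neq0\qquad\text{for all }x\in M.
\]
An affine function on $M$ with no zero is constant. So $\lambda|_M$ is $u$-invariant, and it is nonzero because $\lambda(v)\neq0$. It is also invariant under $a=\gamma u^{-1}$.

Therefore $M$ has a nonzero $a$-invariant functional, unique up to scale, and every $u\in U$ preserves it. Since $U$ generates $G$, the module $M$ has a nonzero quotient with trivial action. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Admissible towers are 1-cylinder by Lemma \ref{tower}. Conversely, let $X$ be 1-cylinder. By Lemma \ref{degree} we may assume $n\geq3$. Choose a maximal chain of intermediate covers between $\PP^1$ and $X$. Working upward from $\PP^1$, Lemmas \ref{affine} and \ref{regular} show that each step is regular of prime degree. So $X$ is a cyclic tower, and it is admissible by Lemma \ref{tower}.
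\end{proof}

\begin{lem}\label{examples}
Over every genus zero stratum, and for every odd composite $n$, there is an admissible cyclic tower of degree $n$ that is not a cyclic cover.
\end{lem}

\begin{proof}
Write $n=p_1\cdots p_k$ and fix $z_0\in Z$. Define $w_j(z)=\kappa_z$ for $z\neq z_0$, and $w_j(z_0)=\kappa_{z_0}+4$. These weights sum to $0$ over $Z$, and to $\pm2\neq0$ over each balanced set.

Let $X_{j-1}^\circ$ be $X_{j-1}$ with the points above $Z$ removed. The $j$th step of a tower is given by a nonzero class $\alpha_j\in H^1(X_{j-1}^\circ;\ZZ/p_j)$. Its values on the loops around the punctures can be prescribed arbitrarily, provided that they sum to zero. So the weights $w_j$ can be realized at each step, and every resulting tower is admissible.

Choose the first $k-1$ steps in any way. If $X_{k-1}$ is not a cyclic cover, then neither is $X_k$. Suppose it is cyclic, of degree $r\geq3$. The space $H^1(X_{k-1}^\circ;\ZZ/p_k)$ has dimension $r(|Z|-2)+1$. So the classes with weights $w_k$ form an affine subspace of dimension
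\[
(r-1)(|Z|-2)>|Z|-1.
\]
The free group $\pi_1(\PP^1-Z)$ has a basis in which one element maps to a generator of $\ZZ/r$ and the others map to $0$. So $H_1(X_{k-1}^\circ)$ is generated by $|Z|-1$ classes and their images under the deck group. The invariant cohomology classes therefore form a space of dimension at most $|Z|-1$, and we can choose $\alpha_k$ not to be invariant. If $X_k$ were a cyclic cover of $\PP^1$, its deck group would be abelian and $\alpha_k$ would be invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The full locus of any admissible tower is cylinder-free by Lemmas \ref{tower} and \ref{reduction}, and Lemma \ref{examples} provides the non-cyclic examples.

Let $\cM$ be cylinder-free of rank $\rho\geq g\exp(-(\log g)^{1/5})$, and suppose that it is not a component of a stratum. For large $g$ we have $\rho\geq2$, so by Lemma \ref{reduction} it is the full locus of a 1-cylinder cover, say of degree $n$. The base has $2\rho+2$ singularities of odd order \cite[\S 2.1]{AW}. At most $s-4$ of these are zeros, so $s\geq\rho+3$. Lemma \ref{degree} now gives $n\leq 1+4g/(\rho-1)$, and so $\log n\leq(\log g)^{1/5}+O(1)$. By \eqref{diam},
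\[
\log\big(10\,n^9D(n)^2\big)=O\big((\log g)^{4/5}\log\log g\big).
\]
On the other hand $\log s\geq\log g-(\log g)^{1/5}$. So Theorem \ref{stable} applies once $g$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
It suffices to bound $n$ and $s$ in terms of the genus $g$. Indeed, there are at most $s-4$ zeros of positive order, and Riemann--Hurwitz then bounds the number of branch points of order $0$. If $s\geq5$, both bounds follow from Lemma \ref{degree}.

Let $s=4$. Take the base to be the square pillowcase with the points of order $0$ at rational positions, so that the cover $X$ has a closed orbit. Each cylinder on $X$ covers a cylinder on the base with degree $n$. After both surfaces are scaled to area one, circumferences are multiplied by $\sqrt n$. So the area Siegel--Veech constant of $X$ is $1/n$ times that of the pillowcase. The formula of Eskin, Kontsevich and Zorich \cite[Theorem 2]{EKZ} for the sum of the nonnegative Lyapunov exponents on $H^1(X;\RR)$ becomes
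\[
0\leq\lambda_1^++\dots+\lambda_g^+=\frac1{24}\sum_i\frac{d_i(d_i+4)}{d_i+2}+\frac1{2n},
\]
where the $d_i$ are the orders of the singularities of $X$. A pole contributes $-3$ to the sum on the right, and a zero at most $5d_i/3$. If $X$ has $t$ poles, the orders of its zeros sum to $4g-4+t$. Hence $t\leq 5g-5+9/n$.

So $X$ lies in one of finitely many strata. By Vorobets \cite{Vorobets}, applied to the holonomy double cover, an area one surface has a cylinder whose circumference is bounded in terms of its stratum alone. Every cylinder on $X$ has circumference at least $\sqrt{2n}$. Thus $n$ is bounded.
\end{proof}

The hypothesis of Theorem \ref{stable} is used at full strength only in Lemma \ref{conjugation}, to find poles whose monodromies multiply to $1$. A polynomial bound on $D(n)$ would extend Theorem \ref{main} to rank at least $g^{1-c}$ for some $c>0$. Reaching bounded rank would need a different argument.

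\textbf{Question:} Is every 1-cylinder cover of a differential with at least five poles a cyclic tower?

\end{document}
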